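\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}
\newcommand{\dega}{\mathop{\widehat\deg}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\KK}{\mathbf K}
\newcommand{\hh}{\mathbf h}
\newcommand{\free}{V(k)^{m\text{-free}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Higher freeness and accumulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peyre proposed to recognise the rational points which must be discarded in
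Manin's conjecture from the slopes of their tangent lattices. Sawin showed
that this test misses some accumulating thin sets. We replace the tangent
bundle by an explicit bundle of differential operators of higher order.
Assuming Vojta's height inequality, we prove that the minimal slope of this
bundle gives a correct test on every Fano variety. For a large enough order,
and in any closed cone interior to the cone of heights, the rejected points
coincide with any sufficiently large thin set, up to $O(B^{1-\delta})$ points
of height at most $B$. In Picard rank one, the resulting formula is equivalent
to the Manin--Peyre conjecture. We also determine the slopes of an arbitrary
vector bundle at almost all rational points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The programme of Batyrev, Manin and their collaborators \cite{BM,FMT} predicts
that a Fano variety $V$ over a number field $k$ has about $C(V)B\log(B)^{t-1}$
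rational points of anticanonical height at most $B$. Here $t$ is the Picard
rank and $C(V)$ is Peyre's constant \cite{Pe1}. The prediction can hold only
after some points are removed. The examples of Batyrev and Tschinkel \cite{BT}
and of Le~Rudulier \cite{LR} show that these points may be Zariski dense, and
the conjecture is now stated outside a thin set. Lehmann, Sengupta and
Tanimoto \cite{LST} constructed a candidate for this set by running through
the subvarieties of $V$ and their covers.

In \cite{Pe2}, Peyre asked for a test which can be applied to one point at a
time. Guided by the theory of very free curves, he proposed to keep a point
$x$ when the minimal slope of the lattice $T_xV$ is not too small. This gives
the expected count on hypersurfaces of low degree \cite{BS} and on
Grassmannians \cite{BHW}. However, Sawin \cite{Sa} showed that it fails on the
Hilbert scheme of two points of a projective space. The accumulating points
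there come from a double cover which is almost \'etale along them, and the
tangent lattice does not see such a cover.

The aim of this article is to give a test which works in general. A cover
which is almost \'etale along $x$ does leave a trace at $x$: it provides an
algebraic function whose Taylor expansion at $x$ has small height and is not
the expansion of a rational function. We therefore look for short vectors in
lattices of jets. Let $n=\dim V$, let $A$ be very ample, and put
$L=\omega_V\otimes A^{n+1}$. Let $E_m$ be the bundle of differential operators
$L\to\OO_V$ of order at most $m$ which annihilate all global sections of $L$.
We call $x$ \emph{$m$-free} if
\[\mu_{\min}(E_m(x))\geq h_A(x).\]
No subvariety or cover enters this definition.

Our main result, Theorem~\ref{th.main}, says that this inequality cuts out the
right exceptional set. For a Fano variety of Picard rank one it reads as
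follows. If $m$ is large, there is $\delta>0$ such that, for every
sufficiently large thin set $Z$,
\[\sharp\bigl\{x\in \free\,\triangle\,(V(k)\setminus Z) : H(x)\leq B\bigr\}
\ll B^{1-\delta},\]
where $\triangle$ is the symmetric difference. In higher rank the same holds
for the points whose multi-height, in the sense of \cite{Pe3}, lies in a given
closed cone interior to the dual of the effective cone. We also compute the
slopes of any vector bundle at almost all points, and we show that covers of
the kind used by Sawin are the only obstruction to Peyre's original test.

The counting statements rely on Vojta's inequality with truncated counting
function \cite{Vo}. A proof of Vojta's conjecture was announced in December
2026 \cite{OAI}. We have not checked it, and we keep the inequality as an
explicit hypothesis. Sections~\ref{s.free} and~\ref{s.pos} do not use it. We
do not prove Manin's asymptotic formula itself; we determine which points it
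should count.

Several of our tools have earlier sources. The study of formal functions along
a subvariety with positive normal bundle goes back to Hartshorne \cite{Ha} and
to Hironaka and Matsumura \cite{HM}, and in arithmetic to Bost \cite{Bo}.
McKinnon \cite{McK} used Vojta's inequality as a repulsion principle to bound
the number of rational points. Takloo-Bighash, Tanimoto and Tschinkel
\cite{TTT} use it to restrict the destabilising subspaces of adjoint lattices.
Over complex function fields, Lehmann, Riedl and Tanimoto \cite{LRT} relate
non-free sections to accumulating maps through foliations and the
Grauert--M\"ulich theorem, and Section~\ref{s.gm} is an arithmetic counterpart
of that theorem. Our passage to the limit is the one used for globally valued
fields \cite{BDHS} and pseudo-finite dimensions \cite{Hr}.

The text is organised as follows. After fixing the setting, we define higher
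freeness and give its elementary properties. Section~\ref{s.formula} contains
the corrected formula and the statements of the theorems. The next three
sections prove that $E_m$ is positive, bound the number of points by their
slopes, and compute the slopes of almost all points. We then complete the
proofs and return to the known counterexamples.

\section{Setting}

We fix a number field $k\subset\mathbf C$. A variety over $k$ is \emph{nice}
if it is smooth, projective and geometrically integral. Throughout, $V$ is a
nice variety of dimension $n\geq1$ and $A$ is a very ample line bundle on $V$.

\subsection{Arithmetic slopes}
For a place $v$, let $|\cdot|_v$ extend the usual absolute value of
$\mathbf Q$, and put $n_v=[k_v:\mathbf Q_v]$. Every vector bundle on a
projective variety is given a classical adelic norm, as in \cite[\S3]{Pe2}.
Another choice changes all degrees and slopes by $O(1)$.

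For an adelic vector space $W$ and a nonzero $e\in W$, put
$\hgt(e)=\sum_vn_v\log\|e\|_v=-\dega(ke)$. The polygon of $W$ is the least
concave function above the points $(\dim W',\dega W')$, for $W'\subset W$. Its
slopes are $\mu_{\max}=\mu_1\geq\dots\geq\mu_{\dim W}=\mu_{\min}$. We have
$\mu_{\min}(W)=-\mu_{\max}(W^\vee)$ and
\begin{equation}\label{e.quot}
\dega W-\dega W'\geq \dim(W/W')\,\mu_{\min}(W).
\end{equation}
By Minkowski's theorems (see \cite[\S4]{Pe2}), the least height of a nonzero
vector is $-\mu_{\max}(W)+O(1)$, and $W$ has a basis of vectors of height at
most $-\mu_{\min}(W)+O(1)$. The constants depend only on $k$ and $\dim W$.
Pairing a tensor with such bases of the dual spaces gives
\begin{equation}\label{e.tensor}
\mu_{\max}(W\otimes W')\leq\mu_{\max}(W)+\mu_{\max}(W')+O(1).
\end{equation}

A morphism of bundles on a projective variety has bounded norm at each place,
and norm at most $1$ at almost all places. So if it maps a subquotient $W$ of
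a fibre isomorphically to $W'$, then $\dega W\leq\dega W'+O(1)$. We use this
without comment.

For $x\in V(k)$ we write $h(x)=\dega T_xV$, $H(x)=e^{h(x)}$ and
$\mu_{\min}(x)=\mu_{\min}(T_xV)$. Peyre's freeness is
$l(x)=n\mu_{\min}(x)/h(x)$ if $\mu_{\min}(x)>0$, and $0$ otherwise. We
normalise $h_A$ so that $h_A\geq0$.

\subsection{Geometric slopes}
Let $X$ be nice. A real class $\beta$ of curves on $X_{\mathbf C}$ is
\emph{movable} if it is nonnegative on effective divisors. It is
\emph{interior} if it is positive on every nonzero pseudo-effective class.
With the degree $c_1(F)\cdot\beta$, torsion-free sheaves have
Harder--Narasimhan filtrations, polygons and slopes $\mu^\beta_j$. Moreover
$\mu^\beta_{\min}$ is additive under tensor product modulo torsion \cite{GKP}.

The function $\beta\mapsto\mu_{\min}^\beta(E)$ is concave and homogeneous. For
each $j$, the largest degree of a subsheaf of $E$ of rank $j$ is finite and
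convex in $\beta$. Hence all the slopes are continuous on the set of interior
classes.

We call $V$ \emph{weak Fano} if $\omega_V^{-1}$ is nef and big. Then
$V(\mathbf C)$ is simply connected \cite{Ta}, it has no nonzero holomorphic
form of positive degree, and its pseudo-effective cone is generated by
finitely many effective divisors \cite{BCHM}. Choosing heights on a basis of
$\Pic(V)$ defines the multi-height $\hh(x)\in\Pic(V)_{\mathbf R}^\vee$, which
we regard as a Galois invariant class of curves.

An \emph{inner cone} is a closed convex polyhedral cone
$\Lambda\subset\Pic(V)_{\mathbf R}^\vee$ of full dimension whose nonzero
elements are interior. For $S\subset V(k)$ we put
\[S_{H\leq B}=\{x\in S:H(x)\leq B\},\qquad
S_{\Lambda,H\leq B}=\{x\in S_{H\leq B}:\hh(x)\in\Lambda\}.\]
On the second set $h_A=O(\log B)$.

\subsection{Thin sets}
A subset of $V(k)$ is \emph{thin} if it is contained in a finite union of sets
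$f(Y(k))$, where $Y$ is integral and $f:Y\to V$ is finite and either not
dominant or of degree at least $2$. There are countably many such maps. We fix
an increasing sequence $(Z_i)$ of thin sets such that every thin set lies in
some $Z_i$.

\subsection{Vojta's inequality}
We denote by (V) the following statement, which is the case of rational points
in \cite[Conjecture~2.3]{Vo}.

\begin{quote}
Let $Y$ be a nice variety over $k$, $D$ a reduced divisor with simple normal
crossings, $M$ an ample line bundle and $\eta>0$. For all $y\in Y(k)$ outside
a proper closed subset,
\[h_{K_Y+D}(y)\leq N^{(1)}(D,y)+\eta h_M(y)+O(1).\]
\end{quote}
Here $N^{(1)}(D,y)$ is the sum of $\log N\mathfrak p$ over the primes
$\mathfrak p$ at which $y$ meets $D$ in a fixed model.

\section{Freeness of higher order}\label{s.free}

\subsection{The definition}
Put $L=\omega_V\otimes A^{n+1}$. Let $f:Y\to V$ be dominant and generically
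finite, with $Y$ nice. By Koll\'ar's vanishing theorem \cite{Ko},
$H^i(V,f_*\omega_Y\otimes A^j)=0$ for $i,j>0$. Castelnuovo--Mumford regularity
then shows that
\begin{equation}\label{e.gg}
f_*\omega_Y\otimes A^{n+1}\ \text{is globally generated.}
\end{equation}
In particular $L$ is globally generated. Thus $h_L$ is bounded below, that is,
\begin{equation}\label{e.hA}
h\leq(n+1)h_A+O(1).
\end{equation}

Let $J^m$ be the bundle of $m$-jets of sections of $L$. Put
$m_*=1+L\cdot A^{n-1}$. A nonzero global section of $L$ has multiplicity less
than $m_*$ at every point. So for $m\geq m_*$ the jet map
$H^0(V,L)\otimes\OO_V\to J^{m-1}$ is injective on every fibre. From now on
$m\geq m_*$.

\begin{defi}
Let $Q_m=J^m/(H^0(V,L)\otimes\OO_V)$ and $E_m=Q_m^\vee$. A point $x\in V(k)$
is \emph{$m$-free} if $\mu_{\min}(E_m(x))\geq h_A(x)$. The set of these points
is denoted by $\free$.
\end{defi}

\begin{rems}
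(a) The bundle $E_m$ consists of the differential operators $L\to\OO_V$ of
order at most $m$ which annihilate $H^0(V,L)$. The same construction with the
trivial line bundle and $m=1$ gives $T_V$.

(b) If $x$ is $m$-free, every nonzero $e\in Q_m(x)$ satisfies
\begin{equation}\label{e.test}
\hgt(e)\geq h_A(x).
\end{equation}
Up to $O(1)$, this property is equivalent to the definition. The test is thus
a shortest vector problem in one explicit lattice.
\end{rems}

\subsection{Elementary properties}

\begin{lemm}\label{l.jet}
Let $f:Y\to V$ be dominant and generically finite, with $Y$ nice. Let $s$ be a
rational section of $f^*L$ which does not come from $H^0(V,L)$. Then the
$m$-jet of $s$ is nonzero in $Q_m\otimes k(Y)$.
\end{lemm}

\begin{proof}
Choose \'etale coordinates on $V$, a local trivialisation of $L$, and a basis
$(s_a)$ of $H^0(V,L)$. Suppose that there are $c_a\in k(Y)$ with
$\partial^\alpha s=\sum c_a\partial^\alpha s_a$ for $|\alpha|\leq m$.
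Differentiating gives $\sum(\partial_jc_a)\partial^\alpha s_a=0$ for all $j$
and $|\alpha|\leq m-1$. The $(m-1)$-jets of the $s_a$ are independent. Hence
the $c_a$ are constant, a contradiction.
\end{proof}

The next proposition shows that one inequality controls three things: Peyre's
freeness, the distance to the boundary of the cone of heights, and the
ramification of all covers.

\begin{prop}\label{p.elem}
Let $x$ range over $\free$.
\begin{enumerate}
\item[(a)] We have $\mu_{\min}(x)\geq h_A(x)/m-O(1)$.
\item[(b)] Let $D$ be a prime divisor of $V$. For $x$ outside a proper closed
subset, $h_D(x)\geq h_A(x)/(m+1)-O(1)$.
\item[(c)] Let $Y$ be nice and let $f:Y\to V$ be generically finite onto its
image. Suppose that $f$ is not dominant or has degree at least $2$. If
$x=f(y)$ with $y\in Y(k)$ outside a proper closed subset, then
\[\dega T_yY\leq h(x)-\frac{h_A(x)}{2m+1}+O(1).\]
\end{enumerate}
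\end{prop}

\begin{proof}
(a) The kernel $\Sym^m\Omega_V\otimes L$ of $J^m\to J^{m-1}$ is a subbundle of
$Q_m$. Take a cotangent vector $\theta$ at $x$ of height $\mu_{\min}(x)+O(1)$
and a nonzero $e\in L(x)$. The height of $\theta^m\otimes e$ is
$m\mu_{\min}(x)-h_L(x)+O(1)$. Now apply \eqref{e.test} and the lower bound for
$h_L$.

(b) The space $H^0(D,\omega_D\otimes A^{n+1})$ is dual to
$H^{n-1}(D,A^{-n-1})$. A finite linear projection of $D$ and its trace map
show that the latter contains $H^{n-1}(\PP^{n-1},\OO(-n-1))\neq0$. Since
$H^1(V,L)=0$, there is a section $s$ of $L(D)$ with a pole along $D$. Its
$m$-jet is a section of $Q_m((m+1)D)$, nonzero by Lemma~\ref{l.jet}. Outside a
proper closed subset, its value at $x$ is a nonzero vector of $Q_m(x)$ of
height at most $(m+1)h_D(x)+O(1)$. Apply \eqref{e.test}.

(c) If $f$ is not dominant and $T_yf$ is injective, then \eqref{e.quot} gives
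\begin{equation}\label{e.sub}
\dega T_yY\leq h(x)-(n-\dim Y)\mu_{\min}(x)+O(1),
\end{equation}
and we conclude by (a).

Suppose that $f$ is dominant, with ramification divisor $R$. The sheaf in
\eqref{e.gg} has rank at least $2$, whereas $H^0(V,L)$ generates a subsheaf of
rank $1$. So $f^*L(R)$ has a section $s$ which does not come from $H^0(V,L)$.

Let $r$ be a local equation of $R$. A vector field on $V$ lifts to $r^{-1}$
times a vector field on $Y$, so it maps $r^{-a}\OO_Y$ into $r^{-a-2}\OO_Y$.
The $m$-jet of $s$ is therefore a section of $f^*Q_m((2m+1)R)$, and it is
nonzero by Lemma~\ref{l.jet}. As in (b), we obtain
$h_A(x)\leq(2m+1)h_R(y)+O(1)$. Finally $h_R(y)=h(x)-\dega T_yY+O(1)$.
\end{proof}

By (a), an $m$-free point satisfies $h_A(x)\leq\frac mnh(x)+O(1)$. Thus
$\free_{H\leq B}$ is finite for every nice variety.

\section{The corrected formula}\label{s.formula}

\emph{In this section we assume} (V). The first statement says that no thin
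set accumulates among the $m$-free points.

\begin{theo}\label{th.thin}
Let $V$ be any nice variety and let $m\geq m_*$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ we have $\sharp\free_{H\leq B}\ll B^{1+\eta}$.
\item[(b)] For every thin set $Z$ and every $\delta<1/((2m+1)(n+1))$,
\[\sharp\bigl(Z\cap\free\bigr)_{H\leq B}\ll B^{1-\delta}.\]
\end{enumerate}
\end{theo}

The main theorem adds that the test rejects essentially nothing else.

\begin{theo}\label{th.main}
Let $V$ be weak Fano and let $\Lambda$ be an inner cone. There is an integer
$m_0(\Lambda)$ with the following property. For every $m\geq m_0(\Lambda)$
there are a thin set $Z^0$ and $\delta>0$ such that, for every thin set
$Z\supset Z^0$,
\[\sharp\bigl(\free\,\triangle\,(V(k)\setminus Z)\bigr)_{\Lambda,H\leq B}
\ll B^{1-\delta}.\]
\end{theo}

Suppose that $V$ is weak Fano and $V(k)\neq\emptyset$, and let $C(V)>0$ be the
expected leading constant. Its value plays no role below. Let $C_\Lambda(V)$
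be $C(V)$ times the proportion of the slice
$\{\beta\in\Pic(V)^\vee_{\mathbf R}\text{ movable}:-K_V\cdot\beta=1\}$ which
lies in $\Lambda$. The Manin--Peyre conjecture in the cone $\Lambda$ asserts
that, for every sufficiently large thin set $Z$,
\begin{equation}\tag{$\mathrm T_\Lambda$}
\sharp(V(k)\setminus Z)_{\Lambda,H\leq B}\sim C_\Lambda(V)B\log(B)^{t-1}.
\end{equation}
Under equidistribution, enlarging $Z$ does not affect such a formula
\cite[Theorem~1.2]{BL}. For $t=1$ the cone imposes no condition on points of
large height, and $(\mathrm T_\Lambda)$ is the usual conjecture.

\begin{coro}\label{c.formula}
\begin{enumerate}
\item[(a)] For each $m\geq m_0(\Lambda)$, the assertion $(\mathrm T_\Lambda)$
is equivalent to
\[\sharp\free_{\Lambda,H\leq B}\sim C_\Lambda(V)B\log(B)^{t-1}.\]
When these hold, the two sets have the same limiting distributions in the
adelic space.
\item[(b)] Suppose that $(\mathrm T_\Lambda)$ holds for every inner cone. If
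$m(B)$ tends to infinity slowly enough, then
\begin{equation}\tag{F}
\sharp V(k)^{m(B)\text{-free}}_{H\leq B}\sim C(V)B\log(B)^{t-1}.
\end{equation}
If $t=1$, one may take for $m(B)$ any large constant.
\end{enumerate}
\end{coro}

\begin{proof}
Assertion (a) and the case $t=1$ follow at once from Theorem~\ref{th.main}.

For (b), fix $m$ and apply Proposition~\ref{p.elem}(b) to generators of the
effective cone. Outside a proper closed subset, the $m$-free points of large
height have their multi-heights in one inner cone. By $(\mathrm T_\Lambda)$
for that cone and Theorem~\ref{th.thin}(b), the upper limit of
$\sharp\free_{H\leq B}/(B\log(B)^{t-1})$ is at most $C(V)$. By (a), the lower
limit is at least $C_\Lambda(V)$ whenever $m\geq m_0(\Lambda)$. Since
$\sup_\Lambda C_\Lambda(V)=C(V)$, a diagonal argument gives (F).
\end{proof}

The proof of Theorem~\ref{th.main} rests on a general description of
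arithmetic slopes.

\begin{theo}\label{th.gm}
Let $V$ be weak Fano, $\Lambda$ an inner cone, $E$ a vector bundle on $V$ and
$\eta>0$. There are a thin set $Z$ and $\delta>0$ such that all but
$O(B^{1-\delta})$ points $x$ of $(V(k)\setminus Z)_{\Lambda,H\leq B}$ satisfy
\[\bigl|\mu_j(E(x))-\mu_j^{\hh(x)}(E)\bigr|\leq\eta h(x)
\qquad(1\leq j\leq\rk E).\]
\end{theo}

For $E=T_V$ this gives the value of $l(x)$ at almost all points. Our last
statement says when $l(x)$ is enough. A \emph{rigid cover} is a dominant
generically finite map $Y\to V$ of degree at least $2$, with $Y$ nice, whose
ramification divisor $R$ satisfies $h^0(Y,aR)=1$ for all $a\geq1$.

\begin{theo}\label{th.peyre}
Let $V$ be a weak Fano variety without rigid cover, let $\Lambda$ be an inner
cone, and let $\varepsilon>0$ be small enough. For every sufficiently large
thin set $Z$ there is $\delta>0$ such that
\[\sharp\bigl(\{x:l(x)\geq\varepsilon\}\,\triangle\,(V(k)\setminus Z)
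\bigr)_{\Lambda,H\leq B}\ll B^{1-\delta}.\]
\end{theo}

\section{Positivity of the differential operators}\label{s.pos}

In this section $V$ is weak Fano and we work over $\mathbf C$.

\begin{lemm}\label{l.T}
For every interior class $\beta$ we have $\mu^\beta_{\min}(T_V)>0$.
\end{lemm}

\begin{proof}
Let $N$ be a torsion-free quotient of $T_V$ of rank $r>0$. Since $-K_V$ is
nef, $c_1(N)$ is nonnegative on every movable class \cite[Theorem~1.4]{Ou}, so
it is pseudo-effective. If it were numerically trivial, then $\det N$ would be
trivial, because $V$ is simply connected. This would give a nonzero
holomorphic $r$-form. Hence $c_1(N)\cdot\beta>0$.
\end{proof}

\begin{prop}\label{p.pos}
For every interior class $\beta$, the slope $\mu^\beta_{\min}(E_m)$ tends to
$+\infty$ with $m$.
\end{prop}

\begin{proof}
We shall show that the part of $E_m$ of bounded slope defines a local system
of sections of $L$, and then use simple connectedness.

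All degrees are taken with respect to $\beta$. Put
$\varepsilon=\mu_{\min}(T_V)>0$ and fix $c>0$. Let $G_m\subset E_m$ be the
step of the Harder--Narasimhan filtration which collects the slopes greater
than $c$. Then $N_m=E_m/G_m$ is torsion-free and its slopes are at most $c$.
We must prove that $N_m=0$ for large $m$.

\emph{Step 1: the sheaves $G_m$ are stable under differentiation.} Comparing
slopes shows that $G_m\to N_{m+1}$ vanishes, so $G_m\subset G_{m+1}$. Consider
\[T_V\otimes G_m\longrightarrow N_{m+1},\qquad
\theta\otimes P\longmapsto\theta\circ P.\]
This map is $\OO_V$-linear, because the extra term $\theta(g)P$ in Leibniz's
rule lies in $G_{m+1}$. Modulo torsion, the slopes of the source exceed $c$.
So the map vanishes, and $T_V\circ G_m\subset G_{m+1}$.

\emph{Step 2: the rank of $N_m$ stabilises.} For $j>m_*$ we have
$E_j/E_{j-1}\simeq\Sym^jT_V\otimes L^{-1}$. Filter $N_m$ by the images of the
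$E_j$, for $m_*\leq j\leq m$, and let $r_j$ be the ranks of the graded pieces.
There is a constant $C_0$, independent of $j$ and $m$, such that the piece of
index $j$ has degree at least $(j\varepsilon-C_0)r_j$. Indeed it is a quotient
of $\Sym^jT_V\otimes L^{-1}$, or of $E_{m_*}$, and torsion has nonnegative
degree. Since $\deg N_m\leq c\rk N_m$, we get
\[\sum_j(j\varepsilon-C_0-c)\,r_j\leq0.\]
The negative terms have $j<(C_0+c)/\varepsilon$ and $r_j\leq\rk E_j$, so their
sum is bounded independently of $m$. Hence there is $m_1$, independent of $m$,
such that $r_j=0$ for $j>m_1$.

For $m\geq m_1$, the map $E_{m_1}\to N_m$ is therefore generically surjective,
and so is $N_m\to N_{m+1}$. The ranks are nonincreasing, hence equal to a
constant $r$ for large $m$. The maps $N_m\to N_{m+1}$ are then injective.

\emph{Step 3: the sheaves $N_m$ stabilise in codimension one.} As $\beta$ is
interior, $\beta-c'A^{n-1}$ is movable for some $c'>0$. Thus every nonzero
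effective divisor has degree at least $c'$. Whenever $N_m\to N_{m+1}$ fails to
be an isomorphism in codimension one, the degree increases by at least $c'$.
The degrees are at most $cr$, so this happens finitely many times.

\emph{Step 4: conclusion.} Let $\mathcal D_j=(J^j)^\vee$ be the sheaf of all
operators $L\to\OO_V$ of order at most $j$, and put $M_j=\mathcal D_j/G_j$.
This is an extension of $H^0(V,L)^\vee\otimes\OO_V$ by $N_j$. Fix a large $m$.
There is an open set $U$, with complement of codimension at least $2$, on
which $M_m\to M_{m+1}\to M_{m+2}$ are isomorphisms of vector bundles of rank
$h^0(L)+r$.

By Step~1, composition with vector fields defines a connection on $M_m|_U$. It
is integrable, since $\theta\theta'P-\theta'\theta P=[\theta,\theta']P$ in
$M_{m+2}$. The manifold $U(\mathbf C)$ is simply connected. So $M_m|_U$ has
$h^0(L)+r$ independent horizontal holomorphic linear forms $\phi$.

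The restriction of such a form to $\mathcal D_0=L^{-1}$ is a holomorphic
section $s$ of $L$ on $U$. The relation $\phi(\theta P)=\theta(\phi(P))$ gives
$\phi(P)=P(s)$ by induction on the order, so $s$ determines $\phi$. By
Hartogs' theorem and GAGA, $s\in H^0(V,L)$. Therefore $h^0(L)+r\leq h^0(L)$,
and $r=0$.
\end{proof}

\begin{coro}\label{c.pos}
For each inner cone $\Lambda$ there is $m_0(\Lambda)$ such that
$\mu_{\min}^\beta(E_m)\geq2A\cdot\beta$ for all $\beta\in\Lambda$ and
$m\geq m_0(\Lambda)$.
\end{coro}

\begin{proof}
Apply the proposition to the finitely many generators of $\Lambda$, and use
concavity.
\end{proof}

\section{Counting by slopes}\label{s.count}

\emph{From now on we assume} (V).

\subsection{Limit points}
Fix positive real numbers $b_i\to\infty$ and a nonprincipal ultrafilter on the
indices. Limits and the phrase ``almost all $i$'' refer to this ultrafilter.
Let $\KK$ be the corresponding ultrapower of $k$.

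A \emph{limit point} of a projective $k$-variety $X$ is a point
$z=(z_i)\in X(\KK)$ such that an ample height of $z_i$ is $O(b_i)$. Its
\emph{locus} is the smallest closed $k$-subvariety containing $z_i$ for almost
all $i$. The locus is irreducible and has dense rational points, so it is
geometrically integral. We call $z$ \emph{generic} if its locus is $X$. A
generic limit point lifts to a generic limit point of any projective
birational model.

A subspace $W$ of the $\KK$-vector space $E(z)$ is given by subspaces
$W_i\subset E(z_i)$. We put $\dega W=\lim\dega W_i/b_i$, and we normalise
heights and slopes at limit points in the same way. All the terms $O(1)$
attached to fixed $k$-varieties and morphisms disappear.

Let $z$ be generic in a nice variety $X$. Heights at $z$ define a linear form
on $\Pic(X_{\bar k})$. It vanishes on numerically trivial classes, it is
nonnegative on effective classes, and it is Galois invariant. It is therefore
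a movable class $\beta_z$. By uniqueness, the Harder--Narasimhan filtration of
a sheaf on $X$ with respect to $\beta_z$ is defined over $k$.

\begin{lemm}\label{l.nonneg}
If $z$ is a generic limit point of a nice variety $X$, then every quotient of
$T_zX$ has nonnegative degree.
\end{lemm}

\begin{proof}
We first prove that $\mu_{\min}^{\beta_z}(T_X)\geq0$. Suppose not, and let
$F\subset T_X$ collect the positive slopes. Then $N=\det(T_X/F)^\vee$
satisfies $N\cdot\beta_z>0$. It maps nontrivially to $\Omega_X^r$, where
$r=\rk(T_X/F)$.

The bracket $\wedge^2F\to T_X/F$ vanishes by comparison of slopes. By the
theorem of Campana and P\u aun \cite[Theorem~1.1]{CP}, a foliation whose
minimal slope for a movable class is positive has algebraic leaves. So $F$ is
the relative tangent sheaf of a dominant rational map, which is defined over
$k$ since $F$ is. If $F=0$ we take the identity.

By weak toroidalisation \cite[Theorem~1.1]{ADK}, this map has a model
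$g:X'\to Y$ with the following properties. The varieties $X'$ and $Y$ are
nice, $X'\to X$ is a birational morphism, and $g$ is toroidal for simple
normal crossings divisors $D'$ and $D$. In particular $g^*\Omega_Y(\log D)$ is
a subbundle of $\Omega_{X'}(\log D')$. The pullback of $N$ therefore maps into
$g^*\OO(K_Y+D)$.

A generator of $g^*\OO(K_Y+D)$ has nonzero residue along each component of
$g^*D$. Indeed, the residue is a nonzero linear form on $g^*\Omega_Y(\log D)$
there, and contraction with it is nonzero on the top exterior power. Sections
of $N$ are regular forms and have no residue. It follows that
\[g^*(K_Y+D)-(g^*D)_{\mathrm{red}}-N\quad\text{is effective.}\]
Lift $z$ to $X'$. If $g(z_i)$ meets $D$ at a prime outside a fixed finite set,
then $z_i$ meets $(g^*D)_{\mathrm{red}}$ at that prime. Hence
$N^{(1)}(D,g(z_i))\leq h_{(g^*D)_{\mathrm{red}}}(z_i)+O(1)$. The point $g(z)$
is generic, so (V) applies to it for every $\eta>0$. This gives
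$N\cdot\beta_z\leq0$, a contradiction.

Now suppose that $\mu_{\min}(T_zX)<0$. A quotient of minimal slope has finite
degree, so it defines a limit point $z'$ of a Grassmann bundle of $T_X$. Let
$X'$ be a resolution of its locus. It dominates $X$, so $T_{X'}$ maps
generically onto the universal quotient bundle, which has negative degree on
$\beta_{z'}$. Thus $\mu_{\min}^{\beta_{z'}}(T_{X'})<0$, contrary to the first
part.
\end{proof}

\subsection{Repulsion}
A \emph{limit set} $S$ in $X$ is a sequence of finite sets $S_i\subset X(k)$
on which an ample height is uniformly $O(b_i)$. Its points are the limit
points $(z_i)$ with $z_i\in S_i$. Its \emph{growth} is
\[\gr(S)=\lim\frac{\log\sharp S_i}{b_i},\]
with $\gr(\emptyset)=-\infty$. The growth of a finite union is the maximum of
the growths. A closed subset $Y$ of $X_\KK$ is given by closed subschemes
$Y_i\subset X$ with equations of bounded degree. Thus $S\cap Y$ and
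$S\setminus Y$ are limit sets. We give $T_zY\subset T_zX$ the induced norms.

Let $X\subset\PP^N$ be nice and fix an archimedean place $v$. For
$\lambda\geq0$, we say that $S$ has \emph{level} $\lambda$ if, in the
coordinates $\tau$ of one standard affine chart,
\[|\tau(z)|_v\leq1,\qquad|\tau(z)-\tau(z')|_v\leq e^{-\lambda b_i/n_v}
\qquad(z,z'\in S_i).\]
Every limit set is a finite union of sets of level $0$.

\begin{lemm}\label{l.rep}
Let $S$ have level $\lambda$ and be Zariski dense in an integral closed
subvariety $Y\subset X_\KK$ of positive dimension. Then
$\sup_{z\in S}\mu_{\min}(T_zY)\geq\lambda$.
\end{lemm}

\begin{proof}
Suppose that all these slopes are at most $\mu$, with $\mu<\lambda$. In each
degree, the ideal of $Y$ is defined by vanishing at finitely many points of
$S$. So $Y$ is defined over $k(c)$, where $c$ is a finite tuple of points of
$S$. Add to $c$ a point $z_0\in S$ and the scalar
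$u=(1/\lfloor e^{\lambda b_i/n_v}\rfloor)_i$. Let $C$ be a resolution of the
locus of $c$.

Fix an integer $M$. Choose $z_1,\dots,z_M\in S$ which are independent generic
points of $Y$ over $k(c)$. This is possible by a diagonal argument: at each
stage there are countably many proper closed subsets to avoid, and $S$ is not
contained in a finite union of them. Put
\[w_j=\frac{\tau(z_j)-\tau(z_0)}u\in\mathbf A^N(\KK),
\qquad\text{so that }|w_j|_v\leq1.\]
Let $P$ be a resolution of the locus of
$p=(c,z_1,\dots,z_M,w_1,\dots,w_M)$ in $C\times X^M\times(\PP^N)^M$. Put
$T=T_pP$ and let $T'$ be the kernel of the surjection $T\to T_cC$. By the
choice of the $z_j$, the differentials of the projections give an isomorphism
\[T'\longrightarrow\bigoplus_{j=1}^MT_{z_j}Y.\]

Its norms are bounded at all places in the usual way. On $T'$ we also have
$d\tau(z_j)=u\,dw_j$. The $w_j$ stay in a compact part of the affine chart at
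$v$, so $dw_j$ has bounded norm there. Hence the norm of the isomorphism at
$v$ is $O(|u|_v)$.

Choose a quotient $G_j$ of $T_{z_j}Y$ of minimal slope, and let $T''$ be the
kernel of $T'\to\bigoplus G_j$. The bound at $v$ gives
\[\dega(T'/T'')\leq\sum_j(\dega G_j-\lambda\dim G_j)\leq-M(\lambda-\mu).\]
Therefore $\dega(T/T'')\leq\dega T_cC-M(\lambda-\mu)$. Since $c$ does not
depend on $M$, this contradicts Lemma~\ref{l.nonneg} when $M$ is large.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{p.count}
Every nonempty limit set $S$ in a nice variety $X$ satisfies
\[\gr(S)\leq\sup\{\dega W:z\in S,\ W\subset T_zX\}.\]
\end{prop}

\begin{proof}
We prove a stronger statement by induction on $d$. Let $Y\subset X_\KK$ be a
reduced closed subset of dimension $d$, and let $S\subset Y$ be nonempty of
level $\lambda$. Then
\begin{equation}\label{e.ind}
\gr(S)\leq\sup\{\dega W-\lambda\dim W:z\in S,\ W\subset T_zY\}.
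\end{equation}
For $d=0$ take $W=0$. For $d>0$, we may assume that $Y$ is integral and, by
the induction hypothesis, that $S$ lies in its smooth locus.

Fix $\eta>0$. The function $\max(\lambda,\mu_{\min}(T_zY))$ is bounded on $S$.
After a finite partition, we may assume that it takes its values in an
interval $[\mu,\mu+\eta]$ with $\mu\geq\lambda$. Put $\lambda'=\mu+2\eta$.

A real algebraic set of dimension $e$ and bounded degree is covered, inside a
unit ball, by $O(r^{-e})$ balls of radius $r\leq1$ \cite{Wo}. Apply this after
rescaling to $Y_i(k_v)$, whose real dimension is at most $n_vd$. We obtain a
nonempty $S'\subset S$ of level $\lambda'$ with
\[\gr(S)\leq\gr(S')+d(\lambda'-\lambda).\]
By Lemma~\ref{l.rep}, $S'$ is not dense in $Y$. The induction hypothesis,
applied to its closure, gives $z\in S'$ and $W\subset T_zY$ with
$\gr(S')\leq\dega W-\lambda'\dim W+\eta$. Hence
\[\gr(S)\leq\dega W-\lambda\dim W+(d-\dim W)(\lambda'-\lambda)+\eta.\]

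If $\mu_{\min}(T_zY)\leq\lambda$, then $\lambda'-\lambda=2\eta$, and the right
side is at most $\dega W-\lambda\dim W+(2d+1)\eta$. Otherwise
$\lambda'\leq\mu_{\min}(T_zY)+2\eta$, and by \eqref{e.quot} the right side is
at most $\dega T_zY-\lambda d+(2d+1)\eta$. Letting $\eta\to0$ proves
\eqref{e.ind}.
\end{proof}

\begin{coro}\label{c.count}
Let $S$ be a nonempty limit set in a projective $k$-variety. There are a point
$p\in S$ and a resolution $P$ of its locus such that $\gr(S)\leq\dega T_pP$.
\end{coro}

\begin{proof}
Choose a closed $k$-subset $Y$ which is minimal subject to
$\gr(S\cap Y)=\gr(S)$, and replace $S$ by $S\cap Y$. The set $Y$ is
irreducible. Each proper closed subset of $Y$ contains less than half of $S_i$
for almost all $i$.

Enumerate these subsets. Remove from $S_i$ the first $j$ of them, with
$j\leq i$ as large as possible subject to keeping half of the points. The
growth is unchanged, and now every point of $S$ is generic in $Y$.

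Lift $S$ to a resolution $P$ of $Y$. By Lemma~\ref{l.nonneg}, we have
$\dega W\leq\dega T_pP$ for every $p\in S$ and $W\subset T_pP$. Apply
Proposition~\ref{p.count}, and choose $p_i\in S_i$ which maximises
$\dega T_{p_i}P$.
\end{proof}

\section{Slopes of almost all points}\label{s.gm}

\begin{proof}[Proof of Theorem~\ref{th.gm}]
Suppose that the theorem fails. Then there are $B_i\to\infty$ and sets
$S_i\subset(V(k)\setminus Z_i)_{\Lambda,H\leq B_i}$, with
$\sharp S_i\geq B_i^{1-1/i}$, all of whose points violate the inequality. Take
$b_i=\log B_i$. The limit set $S$ has $\gr(S)\geq1$. Each of its points avoids
any given thin set for almost all $i$, and in particular is generic.

The vector $\hh(x)$ and the slopes of $E(x)$ are $O(b_i)$ on $S_i$. We can cut
$S_i$ into $b_i^{O(1)}$ parts on which they vary by $O(1)$, and keep the
largest part. Then all $x\in S$ have the same class $\beta\in\Lambda$ and the
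same polygon $\Pi$. By Corollary~\ref{c.count}, or directly by
Proposition~\ref{p.count} and Lemma~\ref{l.nonneg},
\[1\leq\gr(S)\leq-K_V\cdot\beta\leq1.\]
So $h(x)=1$ on $S$, and $\beta$ is interior. By continuity of the geometric
slopes, $\Pi$ differs from the polygon $\Pi^\beta$ of $E$ with respect to
$\beta$.

A subsheaf $F\subset E$ gives a subspace of $E(x)$ of degree at least
$c_1(F)\cdot\beta$. Hence $\Pi\geq\Pi^\beta$. As $\Pi^\beta$ is concave and
has the same endpoints as $\Pi$, there is a vertex $j$ of $\Pi$, with
$0<j<\rk E$, such that
\begin{equation}\label{e.vertex}
\Pi(j)>\Pi^\beta(j).
\end{equation}
Let $\gamma>0$ be the drop in slope at this vertex.

For $x\in S$, let $F_x\subset E(x)$ be the Harder--Narasimhan subspace of
dimension $j$. The pairs $(x,F_x)$ form a limit set of growth $1$ in the
Grassmann bundle of $E$. Corollary~\ref{c.count} gives such a pair $p=(x,F_x)$
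and a resolution $P$ of its locus with $\dega T_pP\geq1$. The projection
$\pi:P\to V$ is dominant.

The kernel $N$ of $T_pP\to T_xV$ is a subspace of $\Hom(F_x,E(x)/F_x)$. By
\eqref{e.tensor}, this last space has maximal slope at most $-\gamma$. Thus
\[1\leq\dega T_pP\leq h(x)+\dega N\leq1-\gamma\dim N.\]
So $N=0$ and $\pi$ is generically finite. Since $x$ avoids all thin sets,
$\pi$ is birational.

The divisor $K_P-\pi^*K_V$ is effective and contains every exceptional prime
divisor, because $V$ is smooth. Its degree on $\beta_p$ is
$1-\dega T_pP\leq0$. So every exceptional divisor has degree zero on
$\beta_p$.

The universal subbundle on $P$ agrees generically with a saturated subsheaf
$F\subset E$. Its determinant differs from $\pi^*\det F$ by exceptional
divisors. Hence
\[\Pi(j)=\dega F_x=c_1(F)\cdot\beta\leq\Pi^\beta(j),\]
which contradicts \eqref{e.vertex}.
\end{proof}

\section{Compatibility with thin sets}

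\subsection{End of the proofs}

\begin{lemm}\label{l.lift}
Let $S$ be a nonempty limit set in $V$ whose terms lie in one thin set. There
are a nice variety $P$, a morphism $\pi:P\to V$ as in
Proposition~\ref{p.elem}\textup{(c)}, and a generic limit point $p$ of $P$,
such that $\pi(p)\in S$ and $\gr(S)\leq\dega T_pP$.
\end{lemm}

\begin{proof}
A part of $S$ of the same growth lifts through one of the finite maps $Y\to V$
which define the thin set. The lifts form a limit set, since the pullback of
$A$ is ample. Apply Corollary~\ref{c.count} to it. The locus of $p$ is finite
over $V$, and it is either equal to $Y$ or of dimension less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.thin}]
Take any $B_i\to\infty$ and put $b_i=\log B_i$. By
Proposition~\ref{p.elem}(a), the sets $\free_{H\leq B_i}$ form a limit set on
which $\mu_{\min}(x)\geq0$. Every subspace of $T_xV$ then has degree at most
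$h(x)\leq1$. So the growth is at most $1$ by Proposition~\ref{p.count}. This
proves (a).

Let $S$ be the part of this limit set which lies in $Z$, and suppose that it
is nonempty. Take $p$ as in Lemma~\ref{l.lift} and put $x=\pi(p)$.
Proposition~\ref{p.elem}(c) and \eqref{e.hA} give
\[\gr(S)\leq h(x)-\frac{h_A(x)}{2m+1}
\leq\Bigl(1-\frac1{(2m+1)(n+1)}\Bigr)h(x).\]
Since $h(x)\leq1$ and the sequence $(B_i)$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Take $m\geq m_0(\Lambda)$ as in Corollary~\ref{c.pos}. Apply
Theorem~\ref{th.gm} to $E_m$ with $\eta=1/(2n+2)$, and let $Z^0$ be the
resulting thin set. By \eqref{e.hA}, all but $O(B^{1-\delta})$ points of
$(V(k)\setminus Z^0)_{\Lambda,H\leq B}$ satisfy
\[\mu_{\min}(E_m(x))\geq2h_A(x)-\eta h(x)-O(1)\geq\tfrac32h_A(x)-O(1).\]
With finitely many exceptions, these points are $m$-free. This bounds one half
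of the symmetric difference. After decreasing $\delta$,
Theorem~\ref{th.thin}(b) bounds the other half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.peyre}]
By Lemma~\ref{l.T}, for small $\varepsilon$ we have
$n\mu_{\min}^\beta(T_V)\geq-2\varepsilon K_V\cdot\beta$ on $\Lambda$. So
Theorem~\ref{th.gm} for $T_V$ bounds the number of points with
$l(x)<\varepsilon$ outside a suitable thin set.

Suppose that no bound $O(B^{1-\delta})$ holds for the points of some thin set
with $l(x)\geq\varepsilon$ and $\hh(x)\in\Lambda$. We obtain a limit set of
such points, of growth at least $1$, on which $h\leq1$. Take $\pi:P\to V$ and
$p$ as in Lemma~\ref{l.lift}, and put $x=\pi(p)$. Inequality \eqref{e.sub},
which holds wherever the differential is injective, gives
\[1\leq\dega T_pP\leq h(x)-(n-\dim P)\,\varepsilon h(x)/n.\]
Therefore $h(x)=1$, the map $\pi$ is dominant of degree at least $2$, and its
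ramification divisor $R$ has $R\cdot\beta_p=0$. The inverse of the
differential of $\pi$ has poles only along $R$. It follows that
$\mu_{\min}(T_pP)=\mu_{\min}(x)>0$.

The cover is not rigid, so some nonconstant function $g$ on $P$ has poles only
along $R$. Then $dg$ is a nonzero cotangent vector at $p$ of height at most
$0$. This gives $\mu_{\min}(T_pP)\leq0$, a contradiction.
\end{proof}

\subsection{The counterexamples}

In the example of Batyrev and Tschinkel \cite{BT}, the points on the fibres of
Picard rank greater than one form a thin set. By Theorem~\ref{th.thin}, it
contains $O(B^{1-\delta})$ points which are $m$-free. The same theorem applies
to the threefold of Lehmann and Tanimoto \cite{LT}. There the complement of
every thin set has more than $B^{1+\eta}$ points for some $\eta>0$, whereas
the number of $m$-free points is at most $B^{1+o(1)}$.

Now let $V$ be the Hilbert scheme of two points of $\PP^2_{\mathbf Q}$, which
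is weak Fano. Let $M$ be the thin set of pairs of rational points. It
contributes to the main term \cite{LR}. Peyre left open whether his invariant
makes $M$ negligible, and Sawin \cite{Sa} showed that it does not.

The cover which defines $M$ is the blow-up of the diagonal in
$\PP^2\times\PP^2$, and $R$ is the exceptional divisor. Thus $h_R$ measures
the congruences between the two points of a pair, together with their real
proximity. Outside a proper closed subset, the proof of
Proposition~\ref{p.elem}(c) attaches to each pair a jet of height at most
$(2m+1)h_R+O(1)$. So the pairs with few congruences fail our test, whatever
their tangent lattices. By Theorem~\ref{th.thin}, only $O(B^{1-\delta})$
points of $M$ pass it.

\section{Conclusion}

Subject to Vojta's inequality, the points to be excluded from Manin's
conjecture can be recognised one at a time from slopes, as Peyre expected.
Tangent slopes suffice when there is no rigid cover, and operators of higher
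order treat the general case.

Two questions remain. Our proof gives no explicit value for the exponent in
Theorem~\ref{th.main}. In Picard rank at least two, we also do not control the
points whose multi-height approaches the boundary of the movable cone. Formula
(F) discards these points, while the classical conjecture predicts that they
are negligible outside a thin set. Proving this would require upper bounds
which are sharp up to a power of $\log B$.

\end{document}
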